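\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Relaxing the Fall-off Conditions of Asymptotically Flat Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Four-dimensional vacuum gravity is given a finite and conserved symplectic structure at spatial infinity for metrics that approach flat space arbitrarily slowly. The slow terms carry curvature, and no parity conditions are imposed. For metrics with an expansion in real powers $\rho^{-w}$ and logarithms, we show that a Lorentz-invariant renormalization exists if and only if the allowed exponents contain no pair $w$, $2-w$ with $w\neq1$. In particular, a tail $\rho^{-\alpha}$ with $0<\alpha<1$ is consistent exactly when $\alpha\neq \frac23,\frac24,\frac25,\dots$ Poincar\'e transformations, supertranslations and logarithmic translations then have finite, integrable and conserved charges, and angular supertranslations are pure gauge. The obstruction in the other cases comes from the quadratic Lorentz Casimir and holds for every counter-term. Finally, we construct complete vacuum initial data on $\mathbb R^3$ whose developments have a slow tail of prescribed shape and arbitrary first order fields with future timelike momentum.
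\end{abstract}

\section{Two questions about the fall-off at spatial infinity}

The standard phase spaces at spatial infinity combine a $1/\rho$ fall-off of the metric with parity conditions \cite{RT,AH,BS}. Comp\`ere and Dehouck \cite{CD} removed the parity conditions by cancelling a logarithmic divergence of the symplectic structure. Later work realized the BMS algebra at spatial infinity \cite{HT}, removed gauge conditions \cite{PS}, and added superrotations \cite{FMR} and logarithmic supertranslations \cite{FHT}. Girelli, Langenscheidt, Neri, Pollack and Zwikel \cite{GLNPZ} recently treated logarithmic supertranslations without parity conditions. These extensions make room for larger diffeomorphisms, but not for slower gravitational fields. In \cite{CD,GLNPZ}, for instance, the metric is $\eta+O(\rho^{-1}\log\rho)$ and the curvature is $O(\rho^{-3})$.

Einstein's equations do not require such a fast decay. Minkowski space is stable under perturbations decaying roughly like $r^{-1/2}$ \cite{Bieri}, and in fact like any negative power of $r$ \cite{Shen}. For a fall-off $r^{-\alpha}$ with $\alpha<1$ the symplectic integral has a power divergence, and the usual theory of the ADM mass needs $\alpha>\frac12$ \cite{Bartnik}. Divergences can be subtracted in great generality \cite{CM,FHR,MZ}, but the resulting charges need not be conserved or integrable. Our first question is therefore: which fall-offs are compatible with a finite, conserved and Lorentz-invariant symplectic structure?

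The second question is whether the formal expansions describe actual spacetimes. It was left open in \cite{CD} whether regular solutions carry the charges that appear when parity is violated. Initial data that violate parity are now known \cite{Huang,BGIMW}, and so are data with very slow decay \cite{SW}. We would like to know which asymptotic fields on the whole hyperboloid at infinity come from solutions that are regular in the interior.

\section{Main results and outline}

We answer the first question for metrics with an asymptotic expansion, by a necessary and sufficient condition on the exponents. Call two exponents $w\neq w'$ \emph{dual} if $w+w'=2$. If no dual pair is allowed, the Hadamard finite part of the symplectic integral is conserved and generates the charges of all allowed diffeomorphisms (Theorem~\ref{t1}). If a dual pair is allowed, no counter-term, local or not, gives a Lorentz-invariant symplectic form at the Minkowski vacuum (Theorem~\ref{t2}). The phase space of \cite{CD} is the case in which only the exponents $1$ and $2$ occur and the first order mixed components $g_{\rho a}$ vanish. We include those components, which settles the status of the angular supertranslations left open there.

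For the second question, we show that every first order field with future timelike momentum is realized by a vacuum spacetime with a complete Cauchy surface $\mathbb R^3$. A slow tail of any shape can be realized at the same time (Theorem~\ref{t3}).

Several tools are borrowed. Subtracting divergences from the symplectic structure goes back to \cite{CM}, and removing an exact flux by a corner term is standard \cite{HW}. The pairing of $w$ with $2-w$ is familiar from conformal primary wavefunctions \cite{PaSh}. The use of gravitational waves to supply missing energy and momentum is an idea from obstruction-free gluing \cite{CR,MOT}. To our knowledge, the criterion on the exponents and the Casimir argument for its necessity are new.

Section~\ref{s:bc} gives the boundary conditions. Section~\ref{s:L} constructs the symplectic structure and the charges. Section~\ref{s:no} proves the obstruction, together with a related one for logarithmic supertranslations. Exact solutions are presented in Section~\ref{s:ex}, and we conclude in Section~\ref{s:D}. The appendices contain the computation of the flux and the existence proof.

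\section{Specification of boundary conditions}\label{s:bc}

\subsection{The spectrum of exponents}

Let $x^\mu$ be Cartesian coordinates for the flat metric $\eta$. For spacelike $x$ write $x=\rho y$, where $y$ lies on the unit hyperboloid $\HH$. The metric on $\HH$ is $q_{ab}$, with derivative $\DD_a$, wave operator $\Box$ and Ricci tensor $2q_{ab}$. A \emph{cut} is a spacelike two-sphere in $\HH$. Spacetime is the product of $\mathbb R$ with a three-manifold that has one end and no boundary, and the coordinates cover a region $\rho>\rho_0(y)$.

A tensor has \emph{weight} $w$ if its Cartesian components are $\rho^{-w}$ times polynomials in $\log\rho$ with smooth coefficients on $\HH$. Remainder estimates are uniform on compact subsets of $\HH$ and persist under any number of derivatives $\rho\p_\rho$ and $\DD_a$. We consider metrics
\begin{equation}\label{exp}
g=\eta+\sum_{w\in\EE}h^{(w)}+o(\rho^{-2}),
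\end{equation}
where $h^{(w)}$ has weight $w$ and finitely many terms are non-zero. We abbreviate $h\equiv h^{(1)}$.

The set $\EE\subset(0,2]$ is called the \emph{spectrum}. It must contain $1$, and it must contain $w+w'$ whenever $w,w'\in\EE$ and $w+w'\le2$. These rules express that masses, translations and the non-linear terms of Einstein's equations are all allowed. We call $\EE$ \emph{resonant} if it contains a dual pair.

The spectrum $[1,2]$ is non-resonant. So is $(\frac23,1]\cup(\frac43,2]$, which allows all decay rates between $\frac23$ and $1$ at once. The smallest spectrum containing a given $\alpha\in(0,1)$ is
\begin{equation}
\EE_\alpha=\{m\alpha+n:\ m,n=0,1,2,\dots\}\cap(0,2].
\end{equation}
A resonance in $\EE_\alpha$ requires $m\alpha+n=2$ with $m\geq1$, so that $\alpha=2/m$ or $\alpha=1/m$. Conversely, if $\alpha=2/m$ then $\alpha$ and $(m-1)\alpha$ are dual. Hence
\begin{equation}\label{except}
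\EE_\alpha\ \text{is resonant}\quad\Longleftrightarrow\quad \alpha=\frac2m,\qquad m=3,4,5,\dots
\end{equation}

\subsection{Conditions at order $1/\rho$}

Let $\theta[g;\delta g]$ be the presymplectic potential of the Einstein--Hilbert Lagrangian, let $\omega=\delta_1\theta(\delta_2)-\delta_2\theta(\delta_1)$ be the symplectic current, and let $K_\xi$ be the Noether two-form. For vacuum solutions and linearized solutions one has \cite{IW}
\begin{equation}\label{IW}
d\omega=0,\qquad \omega(\delta g,\LL_\xi g)=d\big(\delta K_\xi-\xi\cdot\theta(\delta g)\big).
\end{equation}
Given a form $\beta$, pull it back to $\rho=\text{const}$, regard the result as a $\rho$-dependent form on $\HH$, and expand it at large $\rho$. We denote by $\langle\beta\rangle$ the coefficient of $\rho^0(\log\rho)^0$.

An \emph{admissible condition} is a linear space $\VV$ of symmetric tensors of weight one, invariant under Lorentz transformations and dilations, together with a two-form $c(h,h')$ on $\HH$. This two-form must be local, bilinear, skew and Lorentz covariant, and must obey
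\begin{equation}\label{adm}
\langle\omega[\eta;h,h']\rangle=dc(h,h')\qquad\text{for all } h,h'\in\VV .
\end{equation}
We require $h\in\VV$ in \eqref{exp}. No condition is placed on the other weights.

Our main example is the following. The general tensor of weight one without logarithms is
\begin{equation}\label{h1}
h=\frac{2\s}{\rho}\,d\rho^2+2A_a\,d\rho\,dy^a+\rho\,(k_{ab}-2\s q_{ab})\,dy^ady^b .
\end{equation}
Let $\hat k_{ab}=k_{ab}+\DD_aA_b+\DD_bA_a$, and define $\VV_0$ by
\begin{equation}\label{V0}
q^{ab}\hat k_{ab}=0,\qquad \DD^a\hat k_{ab}=0 .
\end{equation}
Appendix~\ref{a:flux} shows that $\VV_0$ is admissible, with $c=J\cdot\epsilon_\HH/32\pi G$. Here $\epsilon_\HH$ is the volume form of $\HH$ and
\begin{equation}\label{J}
J^a=k\,A'^a-2(k^{ab}+F^{ab})A'_b-8\s'A^a-(h\leftrightarrow h'),
\end{equation}
with $k=q^{ab}k_{ab}$ and $F_{ab}=\DD_aA_b-\DD_bA_a$. When $A_a=0$ we have $c=0$, and \eqref{V0} is the condition of \cite{CD}. Neither parity nor the magnetic Weyl tensor is restricted.

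\subsection{Allowed diffeomorphisms}

An \emph{allowed vector field} has the form
\begin{equation}\label{xi}
\xi=\xi^{(0)}+\sum_{w\in\EE}\xi^{(w)}+o(\rho^{-1}),\qquad \LL_{\xi^{(1)}}\eta\in\VV ,
\end{equation}
where $\xi^{(0)}$ is a Lorentz generator and $\xi^{(w)}$ has components of weight $w-1$. The sum is again finite. The terms with $w<1$ grow at infinity.

For $\VV_0$, the field $\xi^{(1)}=\phi\,\p_\rho+\rho^{-1}v^a\p_a$ has $\LL_{\xi^{(1)}}\eta$ given by
\begin{equation}
\s=0,\qquad A_a=\DD_a\phi-v_a,\qquad \hat k_{ab}=2(\DD_a\DD_b\phi+\phi\,q_{ab}).
\end{equation}
It is allowed when $(\Box+3)\phi=0$, for arbitrary $v^a$. This includes the translations, the supertranslations of both parities, and the angular supertranslations, which have $\phi=0$. The logarithmic translation $\log\rho\;a^\mu\p_\mu$ gives $\s=a\cdot y$ and $\hat k_{ab}=0$, so it is allowed too.

\section{Lagrangian dynamics in the hyperbolic representation}\label{s:L}

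In this section $\EE$ is non-resonant and $(\VV,c)$ is admissible. The phase space consists of the vacuum solutions of the form \eqref{exp} with $h\in\VV$. Its tangent vectors are the linearized solutions of the same form.

\subsection{Decoupling of the tails}

\begin{lemma}\label{l1}
If $w_1+\dots+w_n=2$ with $n\geq2$ and $w_i\in\EE$, then $n=2$ and $w_1=w_2=1$. Moreover, $1$ is not a sum of two or more elements of $\EE$.
\end{lemma}

\begin{proof}
The number $2-w_i$ is the sum of the other terms, so it belongs to $\EE$. Non-resonance gives $w_i=1$ for each $i$. Adding $1$ to a decomposition of $1$ would give a decomposition of $2$ with at least three terms.
\end{proof}

Expand $\theta$, $\omega$, $K_\xi$ and $\xi\cdot\theta$ in powers of $g-\eta$. Give each monomial a total weight $W$, the sum of the labels $w$ of all its factors $h^{(w)}$, $\delta h^{(w)}$ and $\xi^{(w)}$. Each of these forms contains exactly one derivative, and the pull-back of a monomial scales as $\rho^{2-W}$ up to logarithms. The bracket $\langle\cdot\rangle$ therefore selects $W=2$. Terms containing a remainder pull back to $o(1)$.

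By Lemma~\ref{l1}, only $h^{(1)}$, $h^{(2)}$ and the integer parts of $\xi$ survive. In particular,
\begin{equation}\label{flux}
\langle\omega[g;\delta_1g,\delta_2g]\rangle=\langle\omega[\eta;\delta_1h,\delta_2h]\rangle=dc(\delta_1h,\delta_2h).
\end{equation}
The same counting applies to Einstein's equations. The field $h$ solves the linearized equations, and $h^{(2)}$ solves them with a source quadratic in $h$. It also applies to $\LL_\xi g$, which has the form \eqref{exp} with weight-one term
\begin{equation}\label{dh}
\delta_\xi h=\LL_{\xi^{(0)}}h+\LL_{\xi^{(1)}}\eta\in\VV .
\end{equation}

The counting itself does not use admissibility. Whatever is imposed on $h$, the field equations at weights $1$ and $2$ and the finite parts of the flux and surface charges are the same with tails as without. Non-resonant tails can therefore be added equally well to the logarithmic expansion of \cite{GLNPZ}.

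\subsection{Action principle}

With a cut-off $\rho=\Lambda$, the variation of the Einstein--Hilbert action contains a radial boundary term whose finite part is $\int_\HH\langle\theta\rangle$. Write $\theta=\theta_0(\delta g)+\theta_1(g-\eta;\delta g)+\dots$ in powers of $g-\eta$, and set
\begin{equation}
B=\Big\langle\theta_0(h^{(2)})+\tfrac12\theta_1(h;h)\Big\rangle .
\end{equation}
By Lemma~\ref{l1}, $\langle\theta\rangle=\langle\theta_0(\delta h^{(2)})+\theta_1(h;\delta h)\rangle$. Since $\omega[\eta;h,h']=\theta_1(h;h')-\theta_1(h';h)$, we obtain
\begin{equation}\label{theta}
\langle\theta\rangle=\delta B+\tfrac12\,dc(h,\delta h).
\end{equation}
The counter-term $-\int_\HH B$ thus removes the finite radial term, up to corner terms on the initial and final slices. We do not discuss boundary conditions on those slices.

\subsection{Symplectic structure}

Let $\Sigma$ be a slice that coincides at large $\rho$ with the cone over a cut $C$, and let $\Sigma_\Lambda$ be its part inside $\rho=\Lambda$. Every monomial of $\omega$ contains two variations, so the terms with a remainder are integrable on $\Sigma$. Hence $\int_{\Sigma_\Lambda}\omega$ is a finite sum of terms $\Lambda^p(\log\Lambda)^j$ with $p\ge0$, plus $o(1)$. Its constant term is the finite part $\FP\int_\Sigma\omega$. We define
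\begin{equation}\label{Om}
\Omega(\delta_1g,\delta_2g)=\FP\int_\Sigma\omega(\delta_1g,\delta_2g)-\oint_Cc(\delta_1h,\delta_2h),
\end{equation}
and, for every allowed vector field,
\begin{equation}\label{Q}
Q_\xi=\oint_C\Big[\big\langle K_\xi[g]-K_\xi[\eta]-\xi^{(1)}\!\cdot\theta_0(h)\big\rangle-\xi^{(0)}\!\cdot B-c\big(h,\tfrac12\LL_{\xi^{(0)}}h+\LL_{\xi^{(1)}}\eta\big)\Big].
\end{equation}

\begin{theorem}\label{t1}
Let $\EE$ be non-resonant and $(\VV,c)$ admissible.
\begin{enumerate}
\item[(a)] $\Omega$ is finite, closed, independent of $\Sigma$, and invariant under every allowed vector field.
\item[(b)] $\delta Q_\xi=\Omega(\delta g,\LL_\xi g)$. The charge $Q_\xi$ is finite, independent of $C$, and depends only on $h^{(1)}$, $h^{(2)}$, $\xi^{(0)}$ and $\xi^{(1)}$.
\item[(c)] The bracket $\{Q_\xi,Q_{\xi'}\}\equiv\delta_{\xi'}Q_\xi$ equals $Q_{[\xi,\xi']}+Z(\xi^{(1)},\xi'^{(1)})$. The term $Z$ is field-independent, and vanishes if either argument is a translation.
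\end{enumerate}
\end{theorem}

We prove (a) here, and (b) and (c) in the next two subsections.

The form $\Omega$ is closed because $\omega$ is $\delta$-closed and $c$ has field-independent coefficients. Take two slices, and let $T\subset\HH$ be the region with $\p T=C'-C$. By Stokes' theorem, the two cut-off integrals of $\omega$ differ by the integral of $\omega$ over $T$ at $\rho=\Lambda$. By \eqref{flux}, the finite part of this difference is $\oint_{C'}c-\oint_Cc$. The corner term in \eqref{Om} cancels it.

Under an allowed vector field, $\omega$ changes by $\LL_\xi\omega=d(\xi\cdot\omega)$. The first term of \eqref{Om} therefore changes by $\oint_C\langle\xi\cdot\omega\rangle$. A contribution from $\xi^{(w)}$ with $w>0$ would need three positive weights with sum $2$, which Lemma~\ref{l1} excludes. What remains is
\[
\oint_C\xi^{(0)}\!\cdot dc=\oint_C\LL_{\xi^{(0)}}c .
\]
By \eqref{dh} and covariance, this is also the change of $\oint_Cc$. This proves (a).

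For $\EE=\{1,2\}$, $\VV=\VV_0$ and $A_a=0$, the only divergence is logarithmic, and \eqref{Om} is the symplectic structure of \cite{CD}. Part (a) shows that translations, supertranslations and logarithmic translations preserve it. The anomaly found in \cite{CD} survives as a dependence on the unit of length. For $\VV_0$ and any non-resonant spectrum, a change of that unit shifts $\Omega$ by a multiple of the coefficient of $\log\Lambda$, and this coefficient involves only weight one.

\subsection{Covariant phase space charges}

Equations \eqref{IW} and \eqref{Om} give
\begin{equation}\label{dQ}
\Omega(\delta g,\LL_\xi g)=\oint_C\Big[\delta\langle K_\xi\rangle-\langle\xi\cdot\theta\rangle-c(\delta h,\delta_\xi h)\Big].
\end{equation}
Lorentz generators are tangent to the surfaces of constant $\rho$. Lemma~\ref{l1} and \eqref{theta} then yield
\[
\langle\xi\cdot\theta\rangle=\delta\big(\xi^{(0)}\!\cdot B\big)+\tfrac12\,\xi^{(0)}\!\cdot dc(h,\delta h)+\delta\big\langle\xi^{(1)}\!\cdot\theta_0(h)\big\rangle .
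\]
Write $\LL=\LL_{\xi^{(0)}}$. On $C$, the middle term integrates to $\frac12\oint_C[c(\LL h,\delta h)+c(h,\LL\delta h)]$. The terms containing $c$ in \eqref{dQ} thus add up to
\[
-\tfrac12c(\LL h,\delta h)-\tfrac12c(h,\LL\delta h)-c\big(\delta h,\LL h+\LL_{\xi^{(1)}}\eta\big)
=-\delta\,c\big(h,\tfrac12\LL h+\LL_{\xi^{(1)}}\eta\big).
\]
Hence \eqref{dQ} is the variation of \eqref{Q}. The only term of $\langle K_\xi[g]\rangle$ that contains $\xi^{(2)}$ cancels against $\langle K_\xi[\eta]\rangle$. So $Q_\xi$ depends only on the data listed in (b).

For conservation, let $\Delta Q$ be the difference of the values of \eqref{Q} on two cuts. By \eqref{IW} and \eqref{flux}, $\delta\Delta Q=0$ for every linearized solution defined near infinity. Now consider the metrics with Cartesian components $g_{\mu\nu}(\lambda x)$, $\lambda\geq1$. They solve the vacuum equations near infinity and obey the boundary conditions, so $\Delta Q$ is constant along this family. On the other hand, $\Delta Q$ is a polynomial in $h^{(1)}$ and $h^{(2)}$ without constant term, so it tends to zero as $\lambda\to\infty$. Therefore $\Delta Q=0$, which proves (b).

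All allowed vector fields with $\xi^{(0)}=\xi^{(1)}=0$ are thus pure gauge, including the growing ones. For $\VV_0$, the angular supertranslations are pure gauge as well. Indeed, their charge on $C$ depends only on $v^a$ near $C$. Since $v^a$ is arbitrary, we may modify it to vanish near another cut, and conservation gives $Q_\xi=0$. We can therefore set $A_a=0$. When $h^{(2)}$ is also in the form used in \cite{CD}, the Poincar\'e, supertranslation and logarithmic translation charges are given by the formulae of that paper, now in the presence of tails.

\subsection{Algebra of conserved charges}

The bracket is skew, because it equals $\Omega(\LL_{\xi'}g,\LL_\xi g)$. The expression \eqref{Q} is Lorentz covariant and independent of the cut. It is therefore unchanged when one Lorentz transformation acts on both $g$ and $\xi$. If $\xi'$ is a Lorentz generator near infinity, this reads $\delta_{\xi'}Q_\xi=Q_{[\xi,\xi']}$. Skew-symmetry gives the same relation when $\xi$ is a Lorentz generator.

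If $\xi^{(0)}=0$, Lemma~\ref{l1} shows that $Q_\xi=b(\xi^{(1)},h)$ for a Lorentz-invariant bilinear form $b$. If also $\xi'^{(0)}=0$, then
\begin{equation}\label{Z}
\delta_{\xi'}Q_\xi=b\big(\xi^{(1)},\LL_{\xi'^{(1)}}\eta\big)\equiv Z(\xi^{(1)},\xi'^{(1)}).
\end{equation}
In this case $[\xi,\xi']$ has no part with $w=0$ or $w=1$, so its charge vanishes. The form $Z$ is skew and is zero when $\LL_{\xi'^{(1)}}\eta=0$. Part (c) follows by bilinearity. In particular, the Poincar\'e algebra is represented without a central term.

\section{Obstructions from the Lorentz Casimirs}\label{s:no}

Let $M_{\beta\gamma}$ be the Lie derivative along $x_\beta\p_\gamma-x_\gamma\p_\beta$. On Cartesian components $M=L+S$, where $L_{\beta\gamma}=x_\beta\p_\gamma-x_\gamma\p_\beta$, and $S$ acts on each index as
\[
(S_{\beta\gamma}a)_\mu=\eta_{\mu\beta}a_\gamma-\eta_{\mu\gamma}a_\beta .
\]
The generators are antisymmetric with respect to any invariant bilinear form. Both Casimir operators are therefore symmetric, and each of them gives an obstruction.

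\subsection{Dual exponents}

Write $\Omega_0=\int_{t=0}\omega[\eta;\cdot,\cdot]$. Call a field \emph{rapid} if it decays faster than every power at spatial infinity. A counter-term built from the asymptotic expansion vanishes when one of its arguments is rapid. The next statement therefore covers every such counter-term.

\begin{theorem}\label{t2}
Let $\EE$ be resonant, and let $\mathcal T$ be the space of smooth linearized solutions on Minkowski space that have spectrum $\EE$ and vanishing weight-one term. No Lorentz-invariant bilinear form on $\mathcal T$ agrees with $\Omega_0$ whenever one argument is rapid.
\end{theorem}

Since $\mathcal T$ lies in the tangent space at $\eta$ for every choice of $\VV$, the non-resonance hypothesis of Theorem~\ref{t1} is necessary.

\begin{proof}
Fix $\alpha\neq1$ with $\alpha,2-\alpha\in\EE$. Let $N=x^\mu\p_\mu$ and $u_\lambda(x)=u(\lambda x)$, both acting on Cartesian components. The current $\omega$ has one derivative. So, if one argument is rapid,
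\begin{equation}\label{scal}
\Omega_0(u_\lambda,u'_\lambda)=\lambda^{-2}\Omega_0(u,u'),\qquad \Omega_0(Nu,u')=-\Omega_0\big(u,(N+2)u'\big).
\end{equation}

\emph{Step 1: the Casimir in a covariant gauge.} Let $\mathcal G$ be the space of smooth symmetric tensors with
\[
\p^2u_{\mu\nu}=0,\qquad \tr u=0,\qquad \p^\mu u_{\mu\nu}=0,\qquad x^\mu u_{\mu\nu}=0 .
\]
They solve the linearized equations, and $\mathcal G$ is preserved by Lorentz transformations and dilations. One has $\frac12L^{\beta\gamma}L_{\beta\gamma}=x^2\p^2-N(N+2)$ and, on each index,
\[
L^{\beta\gamma}(S_{\beta\gamma}a)_\mu=2\big(x_\mu\,\p\cdot a-\p_\mu(x\cdot a)+a_\mu\big).
\]
The operator $S^{\beta\gamma}S_{\beta\gamma}$ is a constant on traceless symmetric tensors. Thus, on $\mathcal G$, the quadratic Casimir is $-N(N+2)$ plus a constant. Any invariant form on $\mathcal T$ must make
\[
\mathcal C=(N+\alpha)(N+2-\alpha)
\]
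symmetric on $\mathcal G\cap\mathcal T$.

\emph{Step 2: a necessary condition.} For rapid $u,u'\in\mathcal G$, set
\[
f=\int_0^1\lambda^{\alpha}u_\lambda\frac{d\lambda}\lambda,\qquad f'=\int_0^1\lambda^{2-\alpha}u'_\lambda\frac{d\lambda}\lambda .
\]
These fields belong to $\mathcal G$, and obey $(N+\alpha)f=u$ and $(N+2-\alpha)f'=u'$. At spatial infinity $f=\rho^{-\alpha}\int_0^\rho\lambda^{\alpha-1}u(\lambda y)\,d\lambda$, which is a term of weight $\alpha$ plus a rapid term. Likewise $f'$ has weight $2-\alpha$. So $f,f'\in\mathcal T$.

Both $\mathcal Cf=(N+2-\alpha)u$ and $\mathcal Cf'=(N+\alpha)u'$ are rapid. If the invariant form existed, we would have $\Omega_0(\mathcal Cf,f')=\Omega_0(f,\mathcal Cf')$. But \eqref{scal} gives
\begin{align*}
\Omega_0(\mathcal Cf,f')&=-\Omega_0\big(u,(N+\alpha)f'\big)=-\Omega_0(u,u')+2(1-\alpha)\,\Omega_0(u,f'),\\
\Omega_0(f,\mathcal Cf')&=-\Omega_0\big((N+2-\alpha)f,u'\big)=-\Omega_0(u,u')-2(1-\alpha)\,\Omega_0(f,u').
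\end{align*}
Since $\alpha\neq1$, the quantity
\begin{equation}\label{I}
I(u,u')\equiv\Omega_0(u,f')+\Omega_0(f,u')=\int_0^\infty\lambda^{2-\alpha}\,\Omega_0(u,u'_\lambda)\,\frac{d\lambda}{\lambda}
\end{equation}
would have to vanish. The last equality uses \eqref{scal} and the substitution $\lambda\to1/\lambda$ in the second term.

\emph{Step 3: the condition fails.} Let $z_{ij}$ be the tensor on $\mathbb R^3$ with Fourier transform $p(|\mathbf k|)\,e_{ij}(\mathbf k/|\mathbf k|)$. Here $p\geq0$ is a non-zero bump function on $(0,\infty)$, and $e_{ij}\not\equiv0$ is smooth, real, even, transverse and traceless. Let $v$ and $v'$ be the transverse traceless waves with Cauchy data $(z,0)$ and $(0,z)$. They are rapid, and
\[
\Omega_0(v,v'_\lambda)=\pm\frac{\lambda}{32\pi G}\int z^{ij}(\mathbf x)\,z_{ij}(\lambda\mathbf x)\,d^3x .
\]
By Plancherel's theorem the integral is non-negative, has compact support in $\lambda\in(0,\infty)$, and is positive at $\lambda=1$. So $I(v,v')\neq0$, where $I$ is defined by the integral in \eqref{I}.

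To pass to $\mathcal G$, let $W$ be the linearized Riemann tensor of $v$, and put $u_{\mu\nu}=-2x^\beta x^\gamma W_{\mu\beta\nu\gamma}$, as in the Fock--Schwinger gauge. The tensor $W$ is traceless, divergence-free and obeys the wave equation, so $u\in\mathcal G$. Insert
\[
2W_{\mu\beta\nu\gamma}=\p_\beta\p_\nu v_{\mu\gamma}+\p_\mu\p_\gamma v_{\beta\nu}-\p_\mu\p_\nu v_{\beta\gamma}-\p_\beta\p_\gamma v_{\mu\nu}
\]
and commute the factors of $x$ through the derivatives. The result is
\[
u=N(N+1)v+\LL_\chi\eta,\qquad \chi_\mu=-N(x^\nu v_{\mu\nu})+\tfrac12\p_\mu(x^\beta x^\gamma v_{\beta\gamma}).
\]
Define $u'$ from $v'$ in the same way. The gauge terms are rapid and drop out of $\Omega_0$. Integration by parts in $\lambda$ and \eqref{scal} show that $N$ acts in $I$ as $\alpha-2$ on the second argument and as $-\alpha$ on the first. Hence
\[
I(u,u')=-\alpha(2-\alpha)(1-\alpha)^2\,I(v,v')\neq0,
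\]
a contradiction.
\end{proof}

\subsection{Logarithmic supertranslations}

One may wish to enlarge $\VV_0$ by logarithmic supertranslations, labelled by solutions of $(\Box+3)H=0$, and to make them conjugate to the supertranslations as in \cite{FHT,GLNPZ}. The second Casimir limits this possibility.

\begin{proposition}\label{p1}
Let $b(H,k)$ be a Lorentz-invariant bilinear form, where $(\Box+3)H=0$ and $k_{ab}$ ranges over all smooth traceless and divergence-free solutions of $(\Box-3)k_{ab}=0$. Then $b(H,\DD_a\DD_b\phi+\phi\,q_{ab})=0$ for every solution $\phi$ of $(\Box+3)\phi=0$ that contains only harmonics $l\geq2$.
\end{proposition}

\begin{proof}
Let $\tilde{\mathcal C}=\epsilon^{\beta\gamma\kappa\iota}M_{\beta\gamma}M_{\kappa\iota}$. The term $\epsilon LL$ vanishes identically, so $\tilde{\mathcal C}H=0$. The term $\epsilon SS$ vanishes on symmetric tensors. The cross term acts on a symmetric tensor $u$ as a non-zero multiple of $\epsilon^{\beta\gamma\kappa}{}_{(\mu}\,x_\beta\p_{|\gamma|}u_{\nu)\kappa}$. For $u=\rho\,k_{ab}\,dy^ady^b$ this is a non-zero multiple of $(\operatorname{curl}k)_{ab}=\epsilon_a{}^{cd}\DD_ck_{db}$. The symmetry of $\tilde{\mathcal C}$ then gives $b(H,\operatorname{curl}k)=0$.

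For $\phi$ as stated, $\DD_a\DD_b\phi+\phi\,q_{ab}$ is the curl of a smooth symmetric traceless tensor $k_{ab}$ (see \cite{BS} and Appendix~D of \cite{CD}). This $k_{ab}$ is divergence-free because its curl is symmetric. It obeys $(\Box-3)k_{ab}=0$ because its double curl vanishes.
\end{proof}

By \eqref{Z}, for any admissible $\VV\supset\VV_0$ these supertranslations have zero central term with all logarithmic supertranslations. This agrees with \cite{FHT}. The curl preserves parity, and there the magnetic part of $k_{ab}$ is even while the non-trivial supertranslations are odd. Without parity conditions, such a central term requires a restriction on the magnetic Weyl tensor, additional boundary data, or a departure from Lorentz invariance. We have not examined which of these applies to the corner term of \cite{GLNPZ}.

\section{Exact solutions}\label{s:ex}

For a linearized solution $h$ of weight one, let $P^\mu$ denote the ADM integrals evaluated on $h$ at $t=0$.

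\begin{theorem}\label{t3}
Let $0<\alpha<1$ with $\EE_\alpha$ non-resonant. Let $\psi$ be a linearized solution of weight $\alpha$ without logarithms, and let $h\in\VV_0$ be a linearized solution with $P^\mu$ future timelike. For all sufficiently small $s$, and for all $s$ if $\alpha>\frac12$, there are smooth complete vacuum initial data on $\mathbb R^3$ whose maximal development has the expansion \eqref{exp} with spectrum $\EE_\alpha$ and
\[
h^{(\alpha)}=s\,\psi,\qquad h^{(1)}=h .
\]
If the tail is omitted, the same holds with spectrum $\{1,2\}$.
\end{theorem}

The proof is given in Appendix~\ref{a:ex}.

Tails that carry curvature exist for every $\alpha\in(0,1)$. With $v$ as in Step 3 above, take $\psi=\int_0^\infty\lambda^{\alpha-1}v_\lambda\,d\lambda$. At $t=0$ its Fourier transform is a positive multiple of $|\mathbf k|^{\alpha-3}e_{ij}$. The curvature component $-\frac12\Delta\psi_{ij}$ is then a non-zero homogeneous distribution of non-integer degree, so it is not supported at the origin. For $s\neq0$ the exact solution has curvature of order exactly $\rho^{-2-\alpha}$. It cannot be brought to a $1/\rho$ fall-off by a diffeomorphism.

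Apart from the condition on $P^\mu$, the fields $\s$ and $k_{ab}$ are arbitrary solutions of their linear equations. The boundary Noether charges of \cite{CD}, which are quadratic in these fields, can therefore be non-zero on solutions with a regular complete Cauchy surface. For $\alpha>\frac12$, or without a tail, $P^\mu$ is the usual ADM four-momentum. The positive energy theorem \cite{BC} then shows that the condition on $P^\mu$ is necessary for every non-flat solution of this kind.

\section{Summary and Discussion}\label{s:D}

Neither parity conditions nor the $1/\rho$ fall-off are needed for conserved charges at spatial infinity. Among expansions of the form \eqref{exp}, what is needed is exactly the absence of dual exponents. A slow mode $\rho^{-\alpha}$ may be switched on provided its partner $\rho^{\alpha-2}$ is absent and is not generated by the non-linearities or by translations. This resembles the choice between two quantizations in anti-de Sitter space \cite{KW}, with $1/\rho$ as the self-dual fall-off. For a single tail, the partner is forced to appear precisely at the rates \eqref{except}. The first of these, $\alpha=\frac23$, lies inside the range where the ADM mass is still well defined.

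Some limitations remain. We assumed an expansion through order $\rho^{-2}$, and Theorem~\ref{t1} says nothing about slow fields that have no expansion. Theorem~\ref{t2} concerns forms that are defined at the Minkowski vacuum, so it does not exclude counter-terms that exist only for non-zero mass. For $\alpha<\frac12$ we have no positivity theorem for the renormalized energy. Finally, our expansions are uniform only on compact subsets of $\HH$, and the relation of these charges to null infinity is left open.

\appendix

\section{The flux at weight one}\label{a:flux}

On flat space, the vector dual to $\omega$ is \cite{IW,CD}
\begin{align*}
32\pi G\,\omega^\mu={}&h^{\beta\gamma}\p^\mu h'_{\beta\gamma}-\tr h\;\p^\mu\tr h'+\tr h\;\p_\beta h'^{\mu\beta}\\
&+h^{\mu\beta}\p_\beta\tr h'-2h^{\beta\gamma}\p_\beta h'^\mu{}_\gamma-(h\leftrightarrow h').
\end{align*}
For tensors of the form \eqref{h1} we have $\langle\omega\rangle=\Phi\,\epsilon_\HH/32\pi G$, where $\Phi=32\pi G\,x_\mu\omega^\mu$ at $\rho=1$. Since $x\cdot\p\,h=-h$, the first two terms cancel against their partners. Put $X_\beta=x^\mu h_{\mu\beta}$, and drop terms symmetric in $h$ and $h'$. This leaves
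\[
\Phi=\tr h\;\p\cdot X'+X\cdot\p\tr h'-2h^{\beta\gamma}\p_\beta X'_\gamma-(h\leftrightarrow h').
\]
In hyperbolic coordinates, $X=2\s\,d\rho+\rho A_a\,dy^a$ and $\tr h=(k-4\s)/\rho$. At $\rho=1$ the flat covariant derivatives are
\[
\nabla_\rho X_\rho=\nabla_\rho X_a=0,\qquad \nabla_aX_\rho=2\DD_a\s-A_a,\qquad \nabla_aX_b=\DD_aA_b+2\s q_{ab}.
\]
Substitution gives
\[
\Phi=4k\s'+k\,\DD\cdot A'-A'\cdot\DD k-8A\cdot\DD\s'-2k^{ab}\DD_aA'_b-(h\leftrightarrow h').
\]
Integrate the second, fourth and fifth terms by parts. With $\hat k=q^{ab}\hat k_{ab}$, use
\[
\hat k=k+2\DD\cdot A,\qquad \DD^a\hat k_{ab}-\DD_b\hat k=\DD^ak_{ab}-\DD_bk+\DD^aF_{ab}+4A_b .
\]
A last integration by parts of $A'^b\DD^aF_{ab}$ leaves the terms $A\cdot A'$ and $F^{ab}F'_{ab}$, which are symmetric and cancel. We obtain
\[
\Phi=\DD_aJ^a+\Big[4\s'\hat k+2A'^b\big(\DD^a\hat k_{ab}-\DD_b\hat k\big)-(h\leftrightarrow h')\Big],
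\]
with $J^a$ as in \eqref{J}. The bracket vanishes on $\VV_0$, which proves \eqref{adm}.

\section{Construction of the exact solutions}\label{a:ex}

We prove Theorem~\ref{t3}, writing $\EE=\EE_\alpha$. The case without a tail is obtained by deleting $\psi$ and all non-integer weights. By the \emph{data} of a linearized solution we mean its induced metric perturbation and linearized extrinsic curvature at $t=0$. Fix a radial cut-off $\chi$, equal to $0$ for $r<1$ and to $1$ for $r>2$.

\subsection{Seed data}

A transverse traceless wave $v$ has four-momentum
\begin{equation}\label{Pv}
P^0=\frac1{64\pi G}\int\big(|\p_tv|^2+|\nabla v|^2\big),\qquad P_j=-\frac1{32\pi G}\int\p_tv^{kl}\,\p_jv_{kl}.
\end{equation}
These are the standard values of the ADM integrals obtained by integrating the constraints at second order in $v$. In Fourier space they are the integral of the null wave vector against a positive measure.

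The given timelike $P^\mu$ is a positive combination of four independent future null vectors. Choose waves $v_1,\dots,v_4$ whose smooth positive-frequency amplitudes have small disjoint supports around these vectors. Their momenta $P_{(i)}$ are independent, there are no cross terms in \eqref{Pv}, and $P=\sum_i\bar z_i^2P_{(i)}$ with all $\bar z_i>0$. For parameters $\varepsilon$, $\nu$ and $z_i$, define
\[
(a,b)=\chi\cdot\text{data}\big(\varepsilon^2h+\varepsilon\nu\,\psi\big)+\varepsilon\sum_iz_i\,\text{data}(v_i).
\]
The linearized constraints of $(a,b)$ have compact support.

\subsection{Solving the constraints}

We look for a metric and an extrinsic curvature of the form
\[
\gamma_{ij}=(1+U_0)\delta_{ij}+a_{ij},\qquad K_{ij}=b_{ij}+\p_iU_j+\p_jU_i-\tfrac12\delta_{ij}\,\p_kU_k .
\]
The constraints $R-|K|^2+(\tr K)^2=0$ and $\nabla^jK_{ij}-\nabla_i\tr K=0$ become
\begin{equation}\label{con}
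(-2\Delta U_0,\ \Delta U_i)+(\text{linearized constraints of }a,b)+\mathcal N=0,
\end{equation}
where $\mathcal N$ is at least quadratic in $(\gamma-\delta,K)$.

Choose $\kappa\in(0,1)$ with $\EE\cap(1,1+\kappa]=\emptyset$, and fix a H\"older exponent $\vartheta\in(0,1)$. Let $\mathcal A^n_j$ be the Banach space of functions
\[
\chi\sum_{w\in\EE,\ w\le1}r^{-w-j}f_w+f_{\rm rem},\qquad f_w\in C^{n,\vartheta}(S^2),
\]
where $f_{\rm rem}$ lies in the weighted $C^{n,\vartheta}$ space with decay $r^{-1-\kappa-j}$. Multiplication maps $\mathcal A^n_j\times\mathcal A^n_{j'}$ continuously to $\mathcal A^n_{j+j'}$. By Lemma~\ref{l1}, a product always has $f_1=0$.

Let $\mathcal X\subset\mathcal A^2_0$ be the subspace where $f_1$ is constant, and $\mathcal Y\subset\mathcal A^0_2$ the subspace where $f_1=0$. Then $\Delta:\mathcal X\to\mathcal Y$ is an isomorphism. Indeed, $\Delta_{S^2}+w(w-1)$ is invertible for $0<w<1$. Moreover, the Newtonian potential of a source of order $r^{-3-\kappa}$ is a monopole plus a term of order $r^{-1-\kappa}$.

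The left side of \eqref{con} is therefore an analytic map of $U\in\mathcal X^4$ and the parameters into $\mathcal Y^4$. The implicit function theorem gives a small solution $U(\varepsilon,\nu,z)$, analytic in the parameters, for small $\varepsilon$ and bounded $\nu,z$. Its weight-$\alpha$ term vanishes, because $\alpha$ is the smallest weight and has no source. The metric $\gamma$ is uniformly close to $\delta$, so it is complete.

\subsection{Fixing the momentum}

The weight-one term of $U$ is a monopole $\mu/r$ with $\mu\in\mathbb R^4$. Its contribution $m$ to the ADM integrals is an invertible linear function of $\mu$. We arrange that $m=0$.

At first order in $\varepsilon$, the only source in \eqref{con} comes from cutting off $\psi$. The integral of this source is the ADM flux of $\psi$ through a large sphere. That flux is independent of $r$ by the linearized constraints, and it scales as $r^{1-\alpha}$, so it vanishes. Thus $m=O(\varepsilon^2)$.

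At order $\varepsilon^2$ and $\nu=0$, the total momentum $\varepsilon^2P+m$ equals the momentum \eqref{Pv} of the waves. Hence $m/\varepsilon^2$ is analytic and
\[
\frac m{\varepsilon^2}=\sum_iz_i^2P_{(i)}-P+O(|\varepsilon|+|\nu|).
\]
The Jacobian with respect to $z$ is invertible at $\bar z$. We can therefore solve $m=0$ for $z$ whenever $\varepsilon$ and $\nu$ are small.

Now replace $(\gamma,K)$ by $\big(\gamma(\varepsilon^2\mathbf x),\varepsilon^2K(\varepsilon^2\mathbf x)\big)$, which again solves the constraints. Its terms of weights $\alpha$ and $1$ are the data of $s\psi$ and $h$, with $s=\nu\,\varepsilon^{1-2\alpha}$. Every small $s$ is obtained by fixing $\varepsilon$ and varying $\nu$. If $\alpha>\frac12$, every $s$ is obtained by taking $\nu=s\,\varepsilon^{2\alpha-1}$ with $\varepsilon$ small.

\subsection{Expansion of the data}

The system \eqref{con} is elliptic. Schauder estimates on dyadic annuli show that $U$ is smooth, and that $\p^nU=O(r^{-\alpha-n})$ for all $n$.

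Suppose that $U$ has an expansion with exponents in $\EE$ and remainder $O(r^{-\beta})$, where $\beta\le2$. Then $\mathcal N$ has a corresponding expansion with remainder $O(r^{-2-\beta-\alpha'})$, for any $\alpha'<\alpha$. Choose $\alpha'$ close to $\alpha$, with $\beta+\alpha'$ not an integer. Invert $\Delta$ term by term and on the remainder. This gives an expansion of $U$ with remainder $O(r^{-\beta-\alpha'})$. The only new exponents are the integer ones of harmonic functions.

After finitely many steps the remainder is $O(r^{-\beta})$ with $\beta>2$, together with the corresponding bounds on all derivatives. By uniqueness of asymptotic expansions, the terms of weight at most one are those already found.

\subsection{Evolution}

Let $\Psi=s\psi+h$. Let $\bar\Gamma^\mu$ be the linearization of $\Gamma^\mu=g^{\beta\gamma}\Gamma^\mu_{\beta\gamma}$ evaluated on $\Psi$. In the gauge $\Gamma^\mu=\bar\Gamma^\mu$, Einstein's equations reduce to the quasilinear wave system
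\begin{equation}\label{red}
R_{\mu\nu}-\nabla_{(\mu}(\Gamma-\bar\Gamma)_{\nu)}=0 .
\end{equation}
At $t=0$ and large $r$, set $g_{0\mu}=\eta_{0\mu}+\Psi_{0\mu}$. Determine $\p_tg_{ij}$ from $K_{ij}$, and $\p_tg_{0\mu}$ from the gauge condition. These Cauchy data have an expansion with spectrum $\EE$, and they agree with those of $\Psi$ at weights $\alpha$ and $1$.

Every compact set of spacelike points lies in a compact region
\[
\mathcal R=\{r_1+\varkappa|t|\le r\le r_2-\varkappa|t|\},\qquad r_1>0,\quad \varkappa>1,
\]
whose boundary is spacelike. On $\mathcal R$, consider \eqref{red} for $g_{\mu\nu}(\lambda x)$. The Cauchy data and the gauge source differ from the flat ones by a finite sum of terms $\lambda^{-w}(\log\lambda)^j$ with $w\in\EE$, plus $o(\lambda^{-2})$, in every $C^n$ norm.

We use the standard local theory of such systems \cite{CB}. For large $\lambda$ the solution exists on $\mathcal R$, is unique, and depends smoothly on the data and the source, with a finite loss of derivatives. The gauge condition propagates, so the solution is Ricci flat. By uniqueness, these solutions fit together on a region $\rho>\rho_0(y)$ of the maximal development.

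Taylor's formula for the solution map now expands $g_{\mu\nu}(\lambda x)$ in terms $\lambda^{-w}(\log\lambda)^j$ with $w\in\EE$. The remainder is $o(\lambda^{-2})$ in every $C^n(\mathcal R)$. Setting $x=y$ and $\lambda=\rho$ gives \eqref{exp}.

Neither $\alpha$ nor $1$ is a sum of two or more elements of $\EE$. The terms of these weights therefore solve the linearization of \eqref{red}, with the same sources and Cauchy data as $s\psi$ and $h$. By uniqueness they equal $s\psi$ and $h$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{RT} T. Regge and C. Teitelboim, Annals Phys. 88 (1974) 286.
\bibitem{AH} A. Ashtekar and R. O. Hansen, J. Math. Phys. 19 (1978) 1542.
\bibitem{BS} R. Beig and B. G. Schmidt, Commun. Math. Phys. 87 (1982) 65.
\bibitem{CD} G. Comp\`ere and F. Dehouck, \emph{Relaxing the parity conditions of asymptotically flat gravity}, arXiv:1106.4045.
\bibitem{HT} C. Troessaert, arXiv:1704.06223; M. Henneaux and C. Troessaert, arXiv:1801.03718.
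\bibitem{PS} K. Prabhu and I. Shehzad, \emph{Asymptotic symmetries and charges at spatial infinity in general relativity}, arXiv:1912.04305.
\bibitem{FMR} A. Fiorucci, J. Matulich and R. Ruzziconi, \emph{Superrotations at spacelike infinity}, arXiv:2404.02197.
\bibitem{FHT} O. Fuentealba, M. Henneaux and C. Troessaert, \emph{Logarithmic supertranslations and supertranslation-invariant Lorentz charges}, arXiv:2211.10941.
\bibitem{GLNPZ} F. Girelli, S. Langenscheidt, G. Neri, C. Pollack and C. Zwikel, \emph{A covariant formulation of logarithmic supertranslations at spatial infinity}, arXiv:2603.08784.
\bibitem{Bieri} L. Bieri, J. Diff. Geom. 86 (2010) 17.
\bibitem{Shen} D. Shen, \emph{Global stability of Minkowski spacetime with minimal decay}, arXiv:2310.07483; see also the survey arXiv:2605.26506.
\bibitem{Bartnik} R. Bartnik, Commun. Pure Appl. Math. 39 (1986) 661.
\bibitem{CM} G. Comp\`ere and D. Marolf, \emph{Setting the boundary free in AdS/CFT}, arXiv:0805.1902.
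\bibitem{FHR} L. Freidel, F. Hopfm\"uller and A. Riello, \emph{Asymptotic renormalization in flat space}, arXiv:1904.04384.
\bibitem{MZ} R. McNees and C. Zwikel, \emph{Finite charges from the bulk action}, arXiv:2306.16451.
\bibitem{Huang} L.-H. Huang, \emph{Solutions of special asymptotics to the Einstein constraint equations}, arXiv:1002.1472.
\bibitem{BGIMW} L. Bieri, D. Garfinkle, J. Isenberg, D. Maxwell and J. Wheeler, \emph{Asymptotically Euclidean solutions of the constraint equations with prescribed asymptotics}, arXiv:2512.21274.
\bibitem{SW} D. Shen and J. Wan, \emph{Vacuum initial data with minimal decay and borderline decay}, arXiv:2602.01557.
\bibitem{HW} D. Harlow and J.-q. Wu, \emph{Covariant phase space with boundaries}, arXiv:1906.08616.
\bibitem{PaSh} S. Pasterski and S.-H. Shao, \emph{A conformal basis for flat space amplitudes}, arXiv:1705.01027.
\bibitem{CR} S. Czimek and I. Rodnianski, \emph{Obstruction-free gluing for the Einstein equations}, arXiv:2210.09663.
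\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.
\bibitem{IW} J. Lee and R. M. Wald, J. Math. Phys. 31 (1990) 725; V. Iyer and R. M. Wald, Phys. Rev. D 50 (1994) 846.
\bibitem{BC} R. Beig and P. T. Chru\'sciel, J. Math. Phys. 37 (1996) 1939.
\bibitem{KW} I. R. Klebanov and E. Witten, \emph{AdS/CFT correspondence and symmetry breaking}, arXiv:hep-th/9905104.
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.
\end{thebibliography}

\end{document}
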